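\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp heat kernel estimates for stable processes with Skorokhod reflection and the nonlocal Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided estimates for the transition density of a strictly $\alpha$-stable process, not necessarily symmetric, reflected in the sense of Skorokhod in a bounded $C^{1,1}$-domain. This density is the heat kernel of the Neumann problem with normal derivative prescribed on the whole complement of the domain. It contains a term created by the jumps which leave the domain, and it blows up at the boundary with an exponent depending on the normal direction. We deduce sharp estimates of the invariant density, of the Green function and of the kernel through which the exterior data act. The proof compares the paths, on every scale, with those of the process reflected in a tangent half-space.
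\end{abstract}
{\small\noindent{\bf Keywords:} Stable process, Skorokhod equation, heat kernel, Green function, invariant measure, Neumann problem, fractional Laplacian.
\smallskip\\
{\bf AMS MSC 2020:} 60J35, 60G52, 35K08, 35R11}

\section{Introduction}

Let $D$ be a bounded $C^{1,1}$-domain in $\BR^d$, $d\ge2$, with inward unit normal $\nn$, and let $\Pi(x)$ be a point of $\bar D$ nearest to $x$. Let $N$ be a strictly $\alpha$-stable L\'evy process, $0<\alpha<2$, whose L\'evy measure has a density comparable to $|z|^{-d-\alpha}$. We denote its generator by $\II$. The main example is $\II=-(-\Delta)^{\alpha/2}$. For convex $D$ and $\lambda>0$ consider the Neumann problem
\begin{equation}\label{eq1.1}
-\II u+\lambda u=f\quad\mbox{in }D,\qquad
\frac{\partial u}{\partial\bar\nn}=-g\quad\mbox{in }D^c,
\end{equation}
where $\bar\nn=\nn\circ\Pi$. A theory of viscosity solutions for such problems was developed in \cite{BCGJ,BGJ}. Rozkosz and S\l omi\'nski \cite{RS} showed, for a larger class of operators in convex $C^2$-domains, that $u$ is a functional of the solution of the Skorokhod equation
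\begin{equation}\label{eq1.2}
X^x_t=x+N_t+K^x_t .
\end{equation}
The process $X^x$ moves like $N$, except that a jump leaving $D$ is followed at once by the projection $\Pi$. If $g=0$, the representation reads $u(x)=E\int_0^\infty e^{-\lambda t}f(X^x_t)\,dt$. To turn it into quantitative information on $u$ one has to know the law of $X^x_t$.

For other boundary conditions this question has been answered. The heat kernel of the isotropic stable process killed outside a $C^{1,1}$-domain was estimated in \cite{CKS}. The actively reflected process of \cite{BBC} has a heat kernel comparable to that of $N$, see \cite{CK}. For the process attached to the Neumann condition of \cite{DRV} we refer to \cite{CKSV}. All these processes are symmetric and are given by Dirichlet forms. (Yet another reflected stable process is constructed in \cite{BF}.) For (\ref{eq1.2}) the descriptions of the law known to us are one-dimensional. On the half-line $X^0_t$ is distributed as $\sup_{s\le t}N_s$, whose law is studied in \cite{Bi,DS}. In a domain of $\BR^d$ the process is not reversible, even for isotropic $N$, and no formula for its invariant measure is available.

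In the present paper we determine the law of $X^x_t$ up to multiplicative constants. Convexity is not required. Set $\delta(y)=\dist(y,\partial D)$ and
\begin{equation}\label{eq1.3}
\beta(y)=\alpha P\big(N_1\cdot\nn(\xi)>0\big),
\end{equation}
where $\xi\in\partial D$ is nearest to $y$. For symmetric $N$ we have $\beta\equiv\alpha/2$. Our main result, Theorem \ref{th3.3}, says that $X^x_t$ has a continuous density $p(t,x,y)$ and that for $0<t\le1$, $x\in\bar D$, $y\in D$,
\begin{equation}\label{eq1.4}
p(t,x,y)\asymp\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}
+\frac{t\,h(t,y)}{(t^{1/\alpha}+|x-y|)^{d+\alpha-1}},
\end{equation}
where
\begin{equation}\label{eq1.5}
h(t,y)=\min\Big\{\frac{\delta(y)^{\beta(y)-1}}{t^{\beta(y)/\alpha}},\ \frac{t}{\delta(y)^{1+\alpha}}\Big\}.
\end{equation}
For $t\ge1$ we have $p(t,x,y)\asymp\delta(y)^{\beta(y)-1}$.

The first term in (\ref{eq1.4}) is comparable to the density of $x+N_t$. The second one describes a jump out of $D$, the projection onto the boundary near $y$, and the subsequent passage to the depth $\delta(y)$. A whole normal ray is projected to a single point, which is why one power of $|x-y|$ is lost. This term makes $p$ blow up as $y\to\partial D$. It also dominates at depths much larger than $t^{1/\alpha}$, as long as $\delta(y)^{1+\alpha}<t|x-y|$. The assumption on $D$ cannot be weakened to $C^{1,\gamma}$, $\gamma<1$, even for convex domains (Example \ref{ex3.5}).

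Several facts about (\ref{eq1.1}) follow. The invariant density is comparable to $\delta^{\beta-1}$. In the setting of \cite{RS} the solution has the form
\begin{equation}\label{eq1.6}
u(x)=\int_DG_\lambda(x,y)f(y)\,dy+\int_{D^c}M_\lambda(x,z)g(z)\,dz,\quad x\in\bar D,
\end{equation}
and for $y\in D$ and $0<\dist(z,D)\le1$ the kernels satisfy
\begin{align}
G_\lambda(x,y)&\asymp\frac1{|x-y|^{d-\alpha}}\Big(1+\frac{|x-y|}{\delta(y)}\Big)^{1-\beta(y)},\label{eq1.7}\\
M_\lambda(x,z)&\asymp\frac1{|x-z|^{d-1}}\Big(\frac{|x-z|}{\delta(z)}\Big)^{\alpha-\beta(z)}.\label{eq1.8}
\end{align}
In particular, (\ref{eq1.6}) contains no integral over $\partial D$, in contrast with the classical Neumann problem.

The proof does not use a Dirichlet form or a boundary Harnack principle. Near $\xi\in\partial D$ we drive the reflected processes in $D$ and in the tangent half-space by the same path of $N$. On the scale $\sigma$ they differ by a higher power of $\sigma$. We then telescope the difference of the two semigroups over dyadic times. The error made on each scale is controlled by the very estimate being proved, with a small factor, so the argument closes.

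The use of a one-step pathwise approximation to study densities is inspired by \cite{DF}, and the iteration is in the spirit of \cite{AL}. Separating the large jumps to bound tails is a familiar device, see \cite{BGK}. Boundary exponents depending on the normal direction appear for the Dirichlet problem with nonsymmetric stable operators in \cite{DRSV}.

We treat neither operators with a second order part, which are allowed in \cite{BGJ,RS}, nor oblique reflection. Estimates in domains with corners also remain open.

\section{Skorokhod problem and preliminary estimates}

Throughout the paper we assume the following.
\begin{enumerate}
\item[(A1)] $D\subset\BR^d$, $d\ge2$, is a bounded $C^{1,1}$-domain.
\item[(A2)] $N$ is a strictly $\alpha$-stable L\'evy process, $0<\alpha<2$, with L\'evy measure $j(z)\,dz$ such that $j(z)\asymp|z|^{-d-\alpha}$.
\end{enumerate}
We write $a\asymp b$ if $cb\le a\le Cb$. Unless we say otherwise, the positive constants $c,C$ depend only on $D$ and on the law of $N$. In particular they never depend on a boundary point.

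By (A1), $\nn$ is Lipschitz and there is $r_0>0$ such that $\partial D$ is touched at each point, from both sides, by balls of radius $r_0$. Hence for $\xi\in\partial D$,
\begin{equation}\label{eq2.1}
(w-\xi)\cdot\nn(\xi)\ge-\frac{|w-\xi|^2}{2r_0},\ \ w\in\bar D,\qquad
|(w-\xi)\cdot\nn(\xi)|\le\frac{|w-\xi|^2}{2r_0},\ \ w\in\partial D.
\end{equation}
We fix a Borel version of $\Pi$. The nearest point is unique almost everywhere, and $\Pi$ is continuous wherever it is unique. On $\{\dist(\cdot,D)\le r_0/2\}$ the map $\Pi$ is $2$-Lipschitz. If $u\notin\bar D$, then $u=\Pi(u)-\dist(u,D)\,\nn(\Pi(u))$.

\subsection{Deterministic case}

\begin{definition}\label{def2.1}
Let $x_0\in\bar D$ and let $y$ be a c\`adl\`ag path with $y_0=0$. A c\`adl\`ag pair $(x,k)$ solves the Skorokhod problem for $x_0+y$ if
\begin{enumerate}[(a)]
\item $x_t=x_0+y_t+k_t\in\bar D$, $t\ge0$,
\item $k$ has locally finite variation $|k|$, the measure $d|k|$ is carried by $\{s:x_s\in\partial D\}$, and $k_t=\int_0^t\nn(x_s)\,d|k|_s$,
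\item $x_t=\Pi(x_{t-}+\Delta y_t)$, $t>0$.
\end{enumerate}
\end{definition}

For convex $D$ condition (c) follows from (a) and (b), and we have the usual problem of \cite{Ta}. Under (A1), if the jumps of $y$ are small compared with $r_0$, there is a unique solution, and it depends continuously on $x_0$, locally uniformly in time (see \cite{Sl}). The remaining jumps are isolated and are inserted by (c). Thus the problem is uniquely solvable for every $y$. Note that $|\Delta k|\le|\Delta y|$.

For $\xi\in\partial D$ let $H=\{w:(w-\xi)\cdot\nn(\xi)>0\}$ be the tangent half-space. Take coordinates $w=(w',w^d)$ in which $\xi=0$ and $\nn(\xi)$ is the last basis vector. The solution in $H$ is
\begin{equation}\label{eq2.2}
\tilde x_t=\Big(x_0'+y_t',\ \max\big\{x_0^d+y^d_t,\ \sup_{s\le t}(y^d_t-y^d_s)\big\}\Big).
\end{equation}
We use (\ref{eq2.2}) for all $x_0\in\BR^d$. Starting outside $\bar H$ is then the same as starting from the projection of $x_0$ on $\bar H$.

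\begin{lemma}\label{lem2.2}
There is $r_1\in(0,r_0)$ with the following property. If $\sup_{s\le t}|y_s|\le\omega\le r_1$, then
\[
|k|_t\le6\omega,\qquad \sup_{s\le t}|x_s-x_0|\le7\omega .
\]
If moreover $\xi\in\partial D$ and $|x_0-\xi|\le\omega$, then $\sup_{s\le t}|x_s-\tilde x_s|\le C\omega^2$.
\end{lemma}

\begin{proof}
If $\delta(x_0)>\omega$, then $k=0$ on $[0,t]$. Otherwise take $\xi\in\partial D$ with $|x_0-\xi|\le\omega$ and use the coordinates above. Let $\tau=\inf\{s:|k|_s>7\omega\}\wedge t$. Then $|k|_\tau\le9\omega$, so $|x_s|\le11\omega$ for $s\le\tau$. If $r_1$ is small, every $w\in\partial D$ with $|w|\le11\omega$ satisfies $\nn^d(w)\ge1/2$ and $w^d\le\omega$. Hence for $d|k|$-a.e.\ $s\le\tau$,
\[
|k|_s\le2k^d_s=2(x^d_s-x^d_0-y^d_s)\le6\omega .
\]
Therefore $|k|_\tau\le6\omega$ and $\tau=t$.

Since $\nn$ is Lipschitz, $|k'_s|\le C\omega|k|_s\le C\omega^2$. The function $k^d$ is nondecreasing. By (\ref{eq2.1}), $x^d_s\ge-C\omega^2$ for all $s\le t$, and $x^d_s\le C\omega^2$ for $dk^d$-a.e.\ $s\le t$. It follows that
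\[
\big|k^d_s-\sup_{u\le s}(x^d_0+y^d_u)^-\big|\le C\omega^2 .
\]
The supremum is the reflection term in (\ref{eq2.2}), so the last assertion follows.
\end{proof}

\subsection{Stochastic case}

For a unit vector $e$ set $b(e)=\alpha P(N_1\cdot e>0)$. The process $N\cdot e$ is strictly stable and has jumps of both signs, so $(\alpha-1)^+<b(e)<\alpha\wedge1$ (see \cite[Chapter VIII]{Be}). As $N_1$ has a density, $b$ is continuous, and these inequalities hold uniformly in $e$. We set
\[
q=d-1+\alpha,\qquad m=m(\xi)=d-1+\beta(\xi),\qquad \beta_*=\min_e b(e),
\]
where $\beta(\xi)=b(\nn(\xi))$ for $\xi\in\partial D$. Then, uniformly in $\xi$,
\begin{equation}\label{eq2.3}
\alpha<m<q .
\end{equation}
By $N^\rho$ we denote the process $N$ with the jumps of size greater than $\rho$ removed. By strict stability, the law of $(\rho^{-1}N^\rho_{\rho^\alpha s})_{s\ge0}$ does not depend on $\rho$.

The next lemma is classical (for (ii) see \cite{Bi}). We include the argument because we need constants independent of $e$.

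\begin{lemma}\label{lem2.3}
\begin{enumerate}[\rm(i)]
\item We have $P(\sup_{s\le t}|N_s|>R)\le CtR^{-\alpha}$, and $N_t$ has a smooth density $p^0_t$ such that
\[
p^0_t(z)+t^{1/\alpha}|\nabla p^0_t(z)|\le Ct(t^{1/\alpha}+|z|)^{-d-\alpha}.
\]
\item $P(\sup_{s\le t}N_s\cdot e\le r)\asymp1\wedge(r/t^{1/\alpha})^{b(e)}$ for all $r,t>0$, $|e|=1$.
\item $P(\sup_{s\le1}|N_s|\le\varepsilon)>0$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from Doob's inequality for $N^R$ and the bound $CR^{-\alpha}$ on the rate of the removed jumps. The characteristic function of $N^1_1$ is a Schwartz function, hence so is its density. The law of the independent variable $N_1-N^1_1$ is an atom at $0$ plus a density bounded by $C(1+|z|)^{-d-\alpha}$. Indeed, the $k$-fold convolution of $(1+|z|)^{-d-\alpha}$ is at most $C^k(1+|z|)^{-d-\alpha}$. This gives the second bound for $t=1$, and scaling gives the rest.

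(ii) Let $Z=N\cdot e$, $S_t=\sup_{s\le t}Z_s$, $b=b(e)$, and let $\vartheta$ be an independent exponential time of mean one. By the Wiener--Hopf formula \cite[Section 45]{Sa},
\[
-\log Ee^{-aS_\vartheta}=\int_0^\infty t^{-1}e^{-t}E\big(1-e^{-at^{1/\alpha}Z_1^+}\big)\,dt .
\]
By (i), $E(1-e^{-vZ_1^+})$ is $O(v^{\alpha/2})$ for $v\le1$ and equals $b/\alpha+O(1/v)$ for $v\ge1$, uniformly in $e$. Hence $Ee^{-aS_\vartheta}\asymp a^{-b}$ for $a\ge1$. Taking $a=1/r$ we get $P(S_\vartheta\le r)\le Cr^b$. Taking $a=M/r$ with $r\le1\le M$ we then get
\[
c(r/M)^b\le P(S_\vartheta\le r)+Ce^{-M/2}r^b .
\]
For large $M$ this shows that $P(S_\vartheta\le r)\asymp r^b$, $r\le1$. The upper bound in (ii) follows because $P(S_1\le r)P(\vartheta\le1)\le P(S_\vartheta\le r)$. The upper bound in turn yields
\[
P(S_\vartheta\le r)\le P(S_\tau\le r)+Cr^b\int_0^\tau t^{-b/\alpha}\,dt .
\]
A small fixed $\tau$ and scaling give the lower bound.

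(iii) If $|a|\le\varepsilon/2$, the ball $B(-a,\varepsilon/2)$ contains a ball of radius $\varepsilon/4$ having $0$ on its boundary. The variable $N_1$ gives mass at least $\beta_*/\alpha$ to every open half-space bounded by a hyperplane through $0$. By scaling and (i), for small $u$ the event $\{|a+N_u|\le\varepsilon/2,\ \sup_{s\le u}|N_s|\le\varepsilon/2\}$ has probability at least $\beta_*/(2\alpha)$, for all such $a$. It remains to apply the Markov property $\lceil1/u\rceil$ times.
\end{proof}

Let $(X^x,K^x)$ be the solution of the Skorokhod problem for $x+N$. By uniqueness, $X^x$ is a Markov process, and we denote its semigroup by $P_t$. A large jump of $N$ almost surely lands at a continuity point of $\Pi$. Hence $(t,x)\mapsto X^x_t$ is continuous in probability. Let $K^{x,c}$ be the continuous part of $K^x$. By It\^o's formula, for $F\in C^2_b(\BR^d)$ the process
\begin{equation}\label{eq2.4}
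F(X^x_t)-\int_0^t\II F(X^x_s)\,ds-\int_0^t\nabla F(X^x_s)\cdot dK^{x,c}_s
-\sum_{s\le t}\big(F(X^x_s)-F(X^x_{s-}+\Delta N_s)\big)
\end{equation}
is a martingale. The last two terms vanish if $F$ has compact support in $D$.

We shall use the weights
\[
\psi_{y,\rho}(w)=\Big(1+\frac{|w-y|}\rho\Big)^{-q},\qquad
\tilde\psi_{y,\rho}(w)=\Big(1+\frac{|w-y|}\rho\Big)^{-d-\alpha}.
\]
The next two lemmas hold both in $D$ and in a half-space. In them $U$ stands for $\bar D$ or $\bar H$, and $P_t$, $\Pi$ for the corresponding semigroup and projection.

\begin{lemma}\label{lem2.4}
If $y\in U$, $\rho>0$ and $t\le\rho^\alpha$, then on $U$
\[
P_t\psi_{y,\rho}\le C_0\psi_{y,\rho},\qquad
P_t\tilde\psi_{y,\rho}\le C\big(\tilde\psi_{y,\rho}+t\rho^{-\alpha}\psi_{y,\rho}\big).
\]
\end{lemma}

\begin{proof}
We omit the indices $y,\rho$. If $U=\bar D$ we may assume that $2\rho\le r_1$, since otherwise $\psi\asymp\tilde\psi\asymp1$.

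{\em Step 1.} Let $w\in U$, $R=|w-y|$ and $r\le R/2$. We claim that
\begin{equation}\label{eq2.5}
\int\fch_{\{\Pi(w+z)\in B(y,r)\}}\,j(z)\,dz\le Cr^{d-1}R^{-q}.
\end{equation}
Suppose that $\Pi(w+z)\in B(y,r)$. Since $\dist(w+z,U)\le|z|$, we have $R/2\le|\Pi(w+z)-w|\le2|z|$.

Let $U=\bar D$. The normals at the points of $\partial D\cap B(y,r)$ differ by at most $Cr$. Hence those points $w+z$ for which $|z|\le S$ lie within distance $Cr(1+S)$ of a fixed line. They fill a set of volume at most $CSr^{d-1}(1+S)^{d-1}$. Summing over dyadic $S\ge R/4$ we bound the integral by $Cr^{d-1}(R^{-q}+R^{-\alpha})$. This proves (\ref{eq2.5}), because $R$ is bounded. For $U=\bar H$ the argument is the same, without the factor $1+S$.

{\em Step 2.} Set $J\varphi(w)=\int_{|z|>\rho}\varphi(\Pi(w+z))j(z)\,dz$. We claim that $J\psi\le C\rho^{-\alpha}\psi$. This is clear if $R\le4\rho$. Let $R>4\rho$. Outside $B(y,R/2)$ we have $\psi\le C\psi(w)$. By (\ref{eq2.5}), the ball $B(y,R/2)$ contributes at most
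\[
C\sum_{k\ge0}2^{-kq}(2^k\rho)^{d-1}R^{-q}\le C\rho^{-\alpha}(\rho/R)^q .
\]

{\em Step 3.} Let $Q_s$ be the semigroup of the reflected process driven by $N^\rho$. Consider the successive times at which $N^\rho$ has moved by more than $\rho$. The number of them in $[0,\rho^\alpha]$ has all moments, and its law does not depend on $\rho$. Between two such times the reflected process moves by at most $14\rho$, by Lemma \ref{lem2.2} or by (\ref{eq2.2}). Since $\psi(w+v)\le\psi(w)(1+|v|/\rho)^q$, and similarly for $\tilde\psi$, we get $Q_s\psi\le C\psi$ and $Q_s\tilde\psi\le C\tilde\psi$ for $s\le\rho^\alpha$.

Conditioning on the times of the jumps greater than $\rho$ gives, for $\varphi\ge0$,
\[
P_t\varphi\le Q_t\varphi+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<t}Q_{s_1}JQ_{s_2-s_1}\cdots JQ_{t-s_k}\varphi\,ds_1\cdots ds_k .
\]
For $\varphi=\psi$ and for $\varphi=\tilde\psi\le\psi$ the $k$-th term is at most $C(Ct\rho^{-\alpha})^k\psi/k!$. Both assertions follow.
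\end{proof}

\begin{lemma}\label{lem2.5}
Let $\xi\in\partial U$, $t_0>0$ and $m=m(\xi)$. Suppose that
\begin{equation}\label{eq2.6}
P_t\fch_{B(\xi,r)}\le C(r/\rho)^m\quad\mbox{on }U,\qquad r>0,\quad t=\rho^\alpha\le t_0 .
\end{equation}
Then
\begin{equation}\label{eq2.7}
P_t\psi_{\xi,r}\le C'(r/\rho)^m\psi_{\xi,\rho}\quad\mbox{on }U,\qquad 0<r\le\rho,\quad t=\rho^\alpha\le t_0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi_r=\psi_{\xi,r}$. Since $q>m$, a dyadic decomposition and (\ref{eq2.6}) give $P_t\psi_r\le C_1(r/\rho)^m$, with $C_1\ge1$. Choose $M>1$ such that $2^qC_0M^{m-q}\le1$ and set $C'=2^qC_0C_1M^m$. We prove (\ref{eq2.7}) for $\rho\le M^kr$ by induction on $k$.

For $k=1$ it suffices to note that $P_t\psi_r\le P_t\psi_\rho\le C_0\psi_\rho$. Let $\rho>Mr$, $\sigma=\rho/M$ and $\varphi=P_{\sigma^\alpha}\psi_r$. On $B(\xi,\rho)$,
\[
\varphi\le C_1(r/\sigma)^m\le2^qC_1M^m(r/\rho)^m\psi_\rho .
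\]
Outside this ball $\psi_\sigma\le2^qM^{-q}\psi_\rho$. By the induction hypothesis, we have there
\[
\varphi\le C'2^qM^{m-q}(r/\rho)^m\psi_\rho .
\]
Thus $\varphi\le(C'/C_0)(r/\rho)^m\psi_\rho$ on $U$. We apply $P_{t-\sigma^\alpha}$ and use Lemma \ref{lem2.4}.
\end{proof}

We now return to $D$ and prove lower bounds produced by a single jump.

\begin{lemma}\label{lem2.6}
For every $a\in(0,1]$ there is $c_a>0$ such that for all $x\in\bar D$ and $t=\rho^\alpha\le1$ the following hold.
\begin{enumerate}[\rm(i)]
\item On $\{y\in D:\delta(y)\ge a\rho\}$ the law of $X^x_t$ dominates the measure
\[
c_a\,t(\rho+|x-y|)^{-d-\alpha}\,dy .
\]
\item $P(X^x_t\in B(\eta,a\rho))\ge c_a\psi_{\eta,\rho}(x)$ for every $\eta\in\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon\le r_1/2$ be a small constant depending on $a$, and let $A=\{\sup_{s\le t}|N_s|\le\varepsilon\rho\}$. By Lemma \ref{lem2.3}(iii), $P(A)$ is positive, and it does not depend on $t$. Let $X^{u,z}$ be the reflected path driven by $x+N+z\fch_{[u,\infty)}$. On $A$ the process $N$ has no jumps greater than $2\varepsilon\rho$ in $[0,t]$. Hence Mecke's formula \cite[Theorem 4.1]{LP} gives, for $\varphi\ge0$,
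\begin{equation}\label{eq2.8}
E\varphi(X^x_t)\ge\int_0^t\int_{|z|>2\varepsilon\rho}E\big[\varphi(X^{u,z}_t);A\big]j(z)\,dz\,du .
\end{equation}
By Lemma \ref{lem2.2}, on $A$ the path $X^{u,z}$ moves by at most $7\varepsilon\rho$ before $u$, and by at most $14\varepsilon\rho$ on $[u,t]$.

(i) Let $\varepsilon\le a/20$, and consider first the points $y$ with $\delta(y)\ge a\rho$ and $|x-y|\ge a\rho$. Put $z=y-X^x_{u-}-(N_t-N_u)$. On $A$ we have $|z|>2\varepsilon\rho$ and $|z|\asymp|x-y|$. There is no reflection on $[u,t]$, so $X^{u,z}_t=y$. Changing the variable from $z$ to $y$ in (\ref{eq2.8}) gives the claim for these points.

If $|x-y|<a\rho$, we use the case just proved twice, with $t/2$ and $a/8$. The intermediate points are those $y'\in B(y,a\rho/2)$ which are at distance at least $a\rho/8$ from both $x$ and $y$. They fill a volume at least $c(a\rho)^d$.

(ii) Set $R=c_1(\rho+|x-\eta|)$, where $c_1\le1$ is so small that always $3R\le r_0/2$. Let $T$ be the $(c_1a\rho/4)$-neighbourhood of the segment $\{\eta-s\nn(\eta):R\le s\le2R\}$. Then
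\[
\dist(T,D)\ge R/2,\qquad\Pi(T)\subset B(\eta,a\rho/2),\qquad|T|\ge cR(a\rho)^{d-1}.
\]
Let $\varepsilon<c_1a/28$. If $X^x_{u-}+z\in T$, then on $A$ we have $2\varepsilon\rho<|z|\le CR$ and $X^{u,z}_t\in B(\eta,a\rho)$. By (\ref{eq2.8}) the probability in (ii) is at least $c_atR^{1-d-\alpha}\rho^{d-1}=c_a(\rho/R)^q$.
\end{proof}

\section{Reflected stable processes}

We first estimate the probability of a small ball centred at the boundary, in the half-space and then in $D$. The density is recovered from these estimates afterwards.

\subsection{Half-space}

Fix $\xi\in\partial D$ and write $\psi_\rho=\psi_{\xi,\rho}$. For $w\in\BR^d$ let $Y^w$ be given by (\ref{eq2.2}) with $x_0=w$, $y=N$, and let $P^H_t$ be its semigroup. For $r>0$ set
\begin{equation}\label{eq3.1}
f_r(w)=1\wedge(2-|w-\xi|/r)^+,\qquad v_s=P^H_sf_r .
\end{equation}

\begin{proposition}\label{prop3.1}
There are $\gamma\in(0,1)$ and $M>1$ such that for all $s=\sigma^\alpha$ with $\sigma\ge r$ the following hold.
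\begin{enumerate}[\rm(i)]
\item $v_s\le C(r/\sigma)^m\psi_\sigma$ on $\bar H$.
\item $|v_s(w)-v_s(\tilde w)|\le C(r/\sigma)^m(|w-\tilde w|/\sigma)^\gamma$ for $w,\tilde w\in\BR^d$.
\item There is $w_0\in\partial H$ such that $|w_0-\xi|\le M\sigma$ and $v_s\ge c(r/\sigma)^m$ on $B(w_0,c\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the coordinates of (\ref{eq2.2}) and write $Z=N^d$.

(i) If $Y^w_s\in B(0,r)$, then
\[
\sup_{s/2\le u\le s}(Z_s-Z_u)\le r,\qquad|w'+N'_s|<r .
\]
The first event depends only on the increments after $s/2$. By time reversal and Lemma \ref{lem2.3}(ii), its probability is at most $C(r/\sigma)^{\beta(\xi)}$. Given these increments, the second event has probability at most $C(r/\sigma)^{d-1}$, because the density of $N'_{s/2}$ is at most $C\sigma^{1-d}$. Thus (\ref{eq2.6}) holds in $\bar H$ for all $r$ and $s$. Since $f_r\le3^q\psi_r$, (i) follows from Lemma \ref{lem2.5}.

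(ii) We have $v_s=P^H_{s/2}v_{s/2}$ and $\|v_{s/2}\|_\infty\le C(r/\sigma)^m$. By scaling it is enough to show that the laws of $Y^w_1$ and $Y^{\tilde w}_1$ are at total variation distance at most $C|w-\tilde w|^\gamma$.

Let $u\le1/2$. Define $\hat Y^w$ like $Y^w_1$, but with the supremum in (\ref{eq2.2}) taken over $[u,1]$. Then $\hat Y^w=Y^w_1$ unless $\inf_{[0,u]}Z<\inf_{[u,1]}Z$. For every $a>0$ the probability of this exception is at most
\[
P\big(\sup_{[0,u]}|Z|>a\big)+P\big(\inf_{[u,1]}(Z-Z_u)\ge-2a\big)\le Cua^{-\alpha}+Ca^{b(-\nn(\xi))}.
\]
The variable $\hat Y^w$ is a function of $w+N_u$ and of the increments after $u$. By Lemma \ref{lem2.3}(i), the laws of $\hat Y^w$ and $\hat Y^{\tilde w}$ are therefore at distance at most $Cu^{-1/\alpha}|w-\tilde w|$. For small $|w-\tilde w|$ we take $u=|w-\tilde w|^{\alpha/2}$ and $a=u^{1/(2\alpha)}$.

(iii) Let $\Lambda$ be the cubic lattice in $\partial H$ with mesh $r/\sqrt d$. The balls $B(a,r)$, $a\in\Lambda$, cover the slab $\{0\le w^d\le r/2\}$. By invariance under translations along $\partial H$, time reversal and Lemma \ref{lem2.3}(ii),
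\[
\sum_{a\in\Lambda}v_s(-a)\ge\sum_{a\in\Lambda}P(Y^0_s\in B(a,r))\ge P\big(\sup_{u\le s}Z_u\le r/2\big)\ge c(r/\sigma)^{\beta(\xi)} .
\]
By (i), the terms with $|a|>M\sigma$ contribute at most $CM^{-\alpha}(r/\sigma)^{\beta(\xi)}$. For large $M$ this is at most half of the lower bound. There are at most $C(M\sigma/r)^{d-1}$ other terms, so one of them is at least $c(r/\sigma)^m$. We conclude by (ii).
\end{proof}

\subsection{Boundary estimates}

The following theorem is the central step of the paper.

\begin{theorem}\label{th3.2}
There is $t_0\in(0,1)$ such that for all $\xi\in\partial D$, $x\in\bar D$, $t=\rho^\alpha\le t_0$ and $0<r\le\rho$,
\begin{equation}\label{eq3.2}
P(X^x_t\in B(\xi,r))\asymp P_t\psi_{\xi,r}(x)\asymp\Big(\frac r\rho\Big)^{m(\xi)}\psi_{\xi,\rho}(x).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\xi$ and keep the notation (\ref{eq3.1}). Let $B=B(\xi,r_1)$ and $\tilde v_s=v_s\fch_B$. We shall decrease $t_0$ finitely many times, independently of $\xi$. By (\ref{eq2.1}), the projection of a point $w\in\bar D\cap B$ on $\bar H$ is at distance at least $|w-\xi|/2$ from $\xi$. Hence Proposition \ref{prop3.1}(i) gives
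\begin{equation}\label{eq3.3}
\tilde v_s\le C(r/\sigma)^m\psi_\sigma\quad\mbox{on }\bar D,\qquad s=\sigma^\alpha\ge r^\alpha .
\end{equation}

{\em Step 1.} We estimate the error made on one scale. Let $r^\alpha\le s=\sigma^\alpha\le t_0$. Consider on $\bar D$ the function
\[
e_s=P_s\tilde v_s-\tilde v_{2s},
\]
and, if $s<2r^\alpha$, also $e^0_s=P_sf_r-\tilde v_s$. Fix $\theta\in(0,1)$ such that $\theta q>\max_{\partial D}m$. We claim that for some $\kappa>0$,
\begin{equation}\label{eq3.4}
|e_s|,\ |e^0_s|\le C\sigma^\kappa(r/\sigma)^m\psi_\sigma^\theta .
\end{equation}

Both functions have the form $e=P_s(\varphi\fch_B)-\fch_BP^H_s\varphi$, with $\varphi=v_s$ or $\varphi=f_r$. Put $a=(r/\sigma)^m$. In both cases
\[
0\le\varphi\le Ca,\qquad|\varphi(w)-\varphi(\tilde w)|\le Ca(|w-\tilde w|/\sigma)^\gamma\quad\mbox{on }\BR^d,
\]
and $\varphi\fch_B\le Ca\psi_\sigma$ on $\bar D$. By Lemma \ref{lem2.4} and (\ref{eq3.3}),
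\begin{equation}\label{eq3.5}
|e|\le Ca\psi_\sigma .
\end{equation}

Let $\omega=\sigma^{3/4}$. We may assume that $8\omega<r_1$. If $|w-\xi|>\omega$, then (\ref{eq3.5}) gives $|e(w)|\le Ca\sigma^{q/4}$. If $|w-\xi|\le\omega$, we compare $X^w$ with $Y^w$. Outside an event of probability at most $C\sigma^{\alpha/4}$ we have $\sup_{u\le s}|N_u|\le\omega$. Then $X^w_s\in B$ and $|X^w_s-Y^w_s|\le C\sigma^{3/2}$, by Lemma \ref{lem2.2}. Therefore
\[
|e(w)|=\big|E\big[(\varphi\fch_B)(X^w_s)-\varphi(Y^w_s)\big]\big|\le Ca(\sigma^{\gamma/2}+\sigma^{\alpha/4}).
\]
Thus $|e|\le Ca\sigma^{\kappa_0}$ on $\bar D$ for some $\kappa_0>0$. Taking a weighted geometric mean of this bound and (\ref{eq3.5}) gives (\ref{eq3.4}) with $\kappa=(1-\theta)\kappa_0$.

{\em Step 2.} We prove the upper bound. For $r_*>0$ set
\[
A=1\vee\sup\big\{(\rho/r)^mP(X^x_t\in B(\xi,r)):\ x\in\bar D,\ r\ge r_*,\ t=\rho^\alpha\le t_0\big\}.
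\]
Clearly $A<\infty$. Let $r_*\le r\le\rho$ and $t=\rho^\alpha\le t_0$. Choose $k\ge0$ such that $s_0=2^{-k}t\in[r^\alpha,2r^\alpha)$, and put $s_i=2^is_0=\sigma_i^\alpha$. By the semigroup property,
\begin{equation}\label{eq3.6}
P_tf_r-\tilde v_t=P_{t-s_0}e^0_{s_0}+\sum_{i=0}^{k-1}P_{t-2s_i}e_{s_i}.
\end{equation}

Each term on the right has the form $P_{t'}e$, where $e$ satisfies (\ref{eq3.4}) with some $\sigma=\sigma_i\ge r_*$. If $t'\ge t/2$, the definition of $A$ and the inequality $\theta q>m$ give
\[
P_{t'}\psi_\sigma^\theta\le C\sum_{l\ge0}2^{-l\theta q}P_{t'}\fch_{B(\xi,2^l\sigma)}\le CA(\sigma/\rho)^m .
\]
If $t'<t/2$, then $\sigma\asymp\rho$ and the same bound is trivial. Hence $|P_{t'}e|\le CA\sigma_i^\kappa(r/\rho)^m$. Summing over $i$ we obtain
\begin{equation}\label{eq3.7}
|P_tf_r-\tilde v_t|\le CA\rho^\kappa(r/\rho)^m\quad\mbox{on }\bar D .
\end{equation}

Since $\fch_{B(\xi,r)}\le f_r$, it follows from (\ref{eq3.3}) and (\ref{eq3.7}) that
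\[
(\rho/r)^mP(X^x_t\in B(\xi,r))\le C+CAt_0^{\kappa/\alpha}.
\]
For $r>\rho$ the left-hand side is at most $1$. Thus $A\le C+CAt_0^{\kappa/\alpha}$, with $C$ independent of $r_*$, $\xi$ and $t_0$. For small $t_0$ we get $A\le2C$. Letting $r_*\downarrow0$ proves (\ref{eq2.6}) in $\bar D$. Lemma \ref{lem2.5} and the inequality $\fch_{B(\xi,r)}\le2^q\psi_r$ now give the upper bounds in (\ref{eq3.2}).

{\em Step 3.} We prove the lower bound. Let $s=t/2=\sigma^\alpha$, and apply Proposition \ref{prop3.1}(iii) with $r$ replaced by $r'=\min(r/2,\sigma)\asymp r$. We now know (\ref{eq3.7}) with $A\le C$. Hence for small $t_0$,
\[
P_sf_{r'}\ge c(r/\sigma)^m\quad\mbox{on }\bar D\cap B(w_0,c\sigma).
\]
The balls tangent to $\partial D$ at $\xi$ show that there is $\eta\in\partial D$ with $|\eta-w_0|\le C\sigma^2$. For small $t_0$ we have $B(\eta,c\sigma/2)\subset B(w_0,c\sigma)$, and $\psi_{\eta,\sigma}\asymp\psi_{\xi,\rho}$. By Lemma \ref{lem2.6}(ii),
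\[
P(X^x_t\in B(\xi,r))\ge P_sP_sf_{r'}(x)\ge c(r/\rho)^m\psi_{\xi,\rho}(x).\qedhere
\]
\end{proof}

Cover $\{\delta\le r\}$ by balls of radius $2r$ centred at $r$-separated points $\xi_i\in\partial D$. Since $q>d-1$, we have $\sum_i\psi_{\xi_i,\rho}(x)\le C(\rho/r)^{d-1}$ for $r\le\rho$. Hence (\ref{eq3.2}), together with the Markov property when $t>t_0$, yields
\begin{equation}\label{eq3.8}
P(\delta(X^x_t)\le r)\le C\big(r/(t\wedge1)^{1/\alpha}\big)^{\beta_*},\qquad r,t>0 .
\end{equation}
In particular, $P(X^x_t\in\partial D)=0$.

\subsection{Heat kernel}

If $y$ has several nearest boundary points, any of them may be used in (\ref{eq1.3}). In that case $\delta(y)\ge r_0$, so the choice affects only the constants.

\begin{theorem}\label{th3.3}
Assume {\rm(A1), (A2)}. Then $X^x_t$ has a density $p(t,x,y)$ which is continuous on $(0,\infty)\times\bar D\times D$. For all $x\in\bar D$, $y\in D$ and $0<t\le1$,
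\[
p(t,x,y)\asymp\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}\Big(1+(t^{1/\alpha}+|x-y|)\,h(t,y)\Big),
\]
with $h$ defined by {\rm(\ref{eq1.5})}. For $t\ge1$, $p(t,x,y)\asymp\delta(y)^{\beta(y)-1}$.
\end{theorem}

\begin{proof}
{\em Step 1.} We derive a formula for the density. Fix $y_0\in D$ and put $\delta=\delta(y_0)$. Choose $\chi\in C^\infty_c(B(y_0,\delta/2))$ such that $0\le\chi\le1$, $\chi=1$ on $B(y_0,\delta/4)$ and $|\nabla^k\chi|\le C\delta^{-k}$, $k=1,2$. For $y\in B(y_0,\delta/8)$ and $0<s\le\delta^\alpha$ let
\[
\varphi(z)=p^0_s(y-z),\qquad\Gamma_s(z,y)=\II(\chi\varphi)(z)-\chi(z)\II\varphi(z).
\]
The function $\Gamma_s$ is continuous. We claim that
\begin{equation}\label{eq3.9}
|\Gamma_s(z,y)|\le C(\delta+|z-y_0|)^{-d-\alpha}.
\end{equation}

By scaling we may take $\delta=1$. Let $\II'$ be the generator of $N^{1/32}$. Then
\begin{align*}
\Gamma_s(z,y)&=\int_{|w|>1/32}(\chi(z+w)-\chi(z))\varphi(z+w)j(w)\,dw+\varphi(z)\II'\chi(z)\\
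&\quad+\int_{|w|\le1/32}(\chi(z+w)-\chi(z))(\varphi(z+w)-\varphi(z))j(w)\,dw .
\end{align*}
The first term satisfies (\ref{eq3.9}) because $\int\varphi=1$. The other two vanish unless $7/32\le|z-y_0|\le17/32$. In that case $B(z,1/32)$ is at distance at least $1/16$ from $y$. On this ball $\varphi\le Cs$ and $|\nabla\varphi|\le Cs^{1-1/\alpha}$, by Lemma \ref{lem2.3}(i). Interpolating, $|\varphi(z+w)-\varphi(z)|\le Cs^{1/2}|w|^{\alpha/2}$. Since $1+\alpha/2>\alpha$, both terms are bounded, and (\ref{eq3.9}) is proved.

Let $\phi\in C^\infty_c(B(y_0,\delta/8))$ and $0<u\le t\wedge\delta^\alpha$. The function
\[
F(s,z)=\chi(z)\int p^0_s(y-z)\phi(y)\,dy
\]
has compact support in $D$ in the variable $z$, and $F(0,\cdot)=\phi$. We apply the time-dependent form of (\ref{eq2.4}) to $F(t-s,X^x_s)$, $s\in[t-u,t]$. It shows that on $B(y_0,\delta/8)$ the law of $X^x_t$ has the density
\begin{equation}\label{eq3.10}
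p(t,x,y)=E\big[\chi(X^x_{t-u})p^0_u(y-X^x_{t-u})\big]+\int_0^uE\,\Gamma_s(X^x_{t-s},y)\,ds .
\end{equation}
By (\ref{eq3.9}) and the continuity of $X^x_t$ in probability, $p$ is jointly continuous. By (\ref{eq3.8}) there is no mass on $\partial D$.

In Steps 2 and 3 we assume that $t=\rho^\alpha\le t_0$. We write $\delta=\delta(y)$ and $R=|x-y|$, let $\xi\in\partial D$ be nearest to $y$, and put $m=m(\xi)$.

{\em Step 2.} Let $\delta\le\rho$. Then $h(t,y)=\delta^{\beta(y)-1}\rho^{-\beta(y)}\ge1/\rho$, and the assertion is equivalent to
\begin{equation}\label{eq3.11}
p(t,x,y)\asymp\delta^{-d}(\delta/\rho)^m\psi_{\xi,\rho}(x).
\end{equation}
Take $y_0=y$ and $u=\delta^\alpha/2$ in (\ref{eq3.10}). By (\ref{eq3.9}),
\[
p(t,x,y)\le C\delta^{-d}\sup_{t/2\le s\le t}P_s\psi_{\xi,r}(x),\qquad r=2^{-1/\alpha}\delta .
\]
Theorem \ref{th3.2} gives the upper bound in (\ref{eq3.11}). The same theorem shows that $X^x_{t-u}\in B(\xi,r)$ with probability at least $c(\delta/\rho)^m\psi_{\xi,\rho}(x)$. By Lemma \ref{lem2.6}(i), $p(u,w,y)\ge c\delta^{-d}$ for $w\in\bar D\cap B(\xi,r)$. The Markov property gives the lower bound.

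{\em Step 3.} Let $\delta>\rho$. Then $h(t,y)=t\delta^{-1-\alpha}$, and the assertion is equivalent to
\begin{equation}\label{eq3.12}
p(t,x,y)\asymp\frac t{(\rho+R)^{d+\alpha}}+\frac{t^2}{\delta^{1+\alpha}(\delta+R)^q}.
\end{equation}
Indeed, $\delta+R\asymp\rho+R$ if $R\ge\delta$, and for $R<\delta$ the first term dominates in both formulas.

Take $y_0=y$ and $u=t$ in (\ref{eq3.10}). By (\ref{eq3.9}) and Lemma \ref{lem2.4},
\begin{align*}
p(t,x,y)&\le p^0_t(y-x)+Ct\delta^{-d-\alpha}\sup_{s\le t}P_s\tilde\psi_{y,\delta}(x)\\
&\le p^0_t(y-x)+Ct\delta^{-d-\alpha}\big(\tilde\psi_{y,\delta}(x)+t\delta^{-\alpha}\psi_{y,\delta}(x)\big).
\end{align*}
This is the upper bound in (\ref{eq3.12}).

The lower bound by the first term is Lemma \ref{lem2.6}(i). For the second, choose at least $c(\delta/\rho)^{d-1}$ points $\eta_i\in\partial D\cap B(\xi,\delta)$ with mutual distances at least $2\rho$. By Lemma \ref{lem2.6}(ii),
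\[
P\Big(X^x_{t/2}\in\bigcup_iB(\eta_i,\rho)\Big)\ge c\Big(\frac\delta\rho\Big)^{d-1}\frac{\rho^q}{(\delta+R)^q}=\frac{c\,t\,\delta^{d-1}}{(\delta+R)^q}.
\]
Every point $w\in\bar D$ of this union is within distance $3\delta$ of $y$. Hence $p(t/2,w,y)\ge ct\delta^{-d-\alpha}$, by Lemma \ref{lem2.6}(i). The Markov property completes the proof of (\ref{eq3.12}).

{\em Step 4.} Steps 2 and 3 show that $p(t_0,w,y)\asymp\delta(y)^{\beta(y)-1}$ uniformly in $w\in\bar D$. For $t\ge t_0$ we have $p(t,x,y)=Ep(t_0,X^x_{t-t_0},y)$, so the same estimate holds for all $t\ge t_0$. For $t\in[t_0,1]$ it is equivalent to (\ref{eq1.4}).
\end{proof}

\begin{corollary}\label{cor3.4}
The reflected process has a unique invariant probability measure. It has a continuous density $\pi$ such that $\pi(y)\asymp\delta(y)^{\beta(y)-1}$, and
\[
\sup_{x\in\bar D,\,y\in D}\Big|\frac{p(t,x,y)}{\pi(y)}-1\Big|\le Ce^{-ct},\qquad t\ge1 .
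\]
The process is not reversible.
\end{corollary}

\begin{proof}
The lower bound for $p(1,x,y)$ is Doeblin's condition. Hence there is a unique invariant law $\mu$, and the law of $X^x_{t-1}$ is within $Ce^{-ct}$ of $\mu$ in total variation. Integrating $p(1,\cdot,y)\asymp\delta(y)^{\beta(y)-1}$ against $\mu$ and against the difference of the two laws gives the estimates.

Fix $x\in D$ and let $\delta(y)=t^{1/\alpha}\to0$. By Theorem \ref{th3.3},
\[
\frac{\pi(x)p(t,x,y)}{\pi(y)p(t,y,x)}\asymp t^{-\beta(y)/\alpha}\to\infty,
\]
with constants depending on $x$. This excludes reversibility.
\end{proof}

The following example shows that the regularity required in (A1) is optimal in the H\"older scale.

\begin{example}\label{ex3.5}
Let $N$ be isotropic and $\gamma\in(0,1)$. Let $D$ be a bounded convex $C^{1,\gamma}$-domain which coincides with $\{w^d>|w'|^{1+\gamma}\}$ near $0$. The process $X^x$ is well defined by \cite{Ta}. The first assertion of Lemma \ref{lem2.2} remains true, since its proof uses only that $D$ is of class $C^1$.

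The normals at the points of $\partial D\cap B(0,\rho)$ fill a spherical cap of radius at least $c\rho^\gamma$. Therefore the set of $u$ with $\Pi(u)\in B(0,\rho)$ and $1\le\dist(u,D)\le2$ has volume at least $c\rho^{\gamma(d-1)}$. By (\ref{eq2.8}), for fixed $x\in D$ and small $t=\rho^\alpha$,
\[
P(X^x_t\in B(0,2\rho))\ge ct\rho^{\gamma(d-1)}.
\]
The upper bound in (\ref{eq1.4}) would give at most $Ct\rho^{d-1}$. Hence it fails in $D$.
\end{example}

\section{Neumann problem}

In this section the constants may also depend on $\lambda>0$.

\subsection{Green function}

Set $G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt$. For $g=0$ the probabilistic solution of (\ref{eq1.1}) is $u(x)=\int_DG_\lambda(x,y)f(y)\,dy$.

\begin{theorem}\label{th4.1}
Assume {\rm(A1), (A2)}. Then {\rm(\ref{eq1.7})} holds for all $x\in\bar D$, $y\in D$, $x\ne y$.
\end{theorem}

\begin{proof}
Write $R=|x-y|$, $\delta=\delta(y)$, $\beta=\beta(y)$ and $m=d-1+\beta$. The integral over $(0,1)$ of the first term in (\ref{eq1.4}) is comparable to $R^{\alpha-d}$.

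Let $\delta\le R$. Since $m>\alpha$, the integral of the second term is at most
\[
\delta^{\beta-1}\int_0^\infty\frac{t^{1-\beta/\alpha}}{(t^{1/\alpha}+R)^q}\,dt\le C\delta^{\beta-1}R^{\alpha-m}=CR^{\alpha-d}(R/\delta)^{1-\beta}.
\]
The times $t\asymp R^\alpha$ give a matching lower bound.

Let $\delta>R$. For $t\le\delta^\alpha$ the second term is at most twice the first. Its integral over $t\ge\delta^\alpha$ is at most $C\delta^{\alpha-d}\le CR^{\alpha-d}$.

Finally, the times $t\ge1$ contribute at most $C\delta^{\beta-1}\le C\delta^{\beta-1}R^{\alpha-m}$, which is dominated by the right-hand side of (\ref{eq1.7}).
\end{proof}

\begin{remark}
For the fractional Laplacian, $g=0$ and $f=\delta^{-\theta}$, Theorem \ref{th4.1} shows that $u$ is finite in $D$ if and only if $\theta<\alpha/2$. For the classical Neumann problem the condition is $\theta<1$.
\end{remark}

\subsection{Exterior data}

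We now place ourselves in the setting of \cite{RS}: $D$ is a bounded convex $C^2$-domain, $\alpha\in(1,2)$, and $f,g$ are bounded and continuous. It is shown in \cite[Sections 3 and 4]{RS} that $E\int_0^\infty e^{-\lambda t}\,d|K^x|_t<\infty$, and that the viscosity solution of (\ref{eq1.1}) is given for $x\in\bar D$ by
\begin{align}\label{eq4.1}
u(x)&=E\int_0^\infty e^{-\lambda t}\big(f(X^x_t)\,dt+g(X^x_t)\,d|K^x|_t\big)\nonumber\\
&\quad+E\sum_{t>0}e^{-\lambda t}\int_0^{|\Delta K^x_t|}\big(g(X^x_t-s\nn(X^x_t))-g(X^x_t)\big)\,ds .
\end{align}

\begin{proposition}\label{prop4.3}
The continuous part $K^{x,c}$ of $K^x$ vanishes.
\end{proposition}

\begin{proof}
Let $\bar\delta$ be the signed distance to $\partial D$, positive in $D$. Let $\zeta\in C^\infty_c(-1,1)$ be odd, nonnegative on $[0,1)$, with $\zeta'(0)=1$. For small $\varepsilon$ the function $F=\varepsilon\zeta(\bar\delta/\varepsilon)$ is of class $C^2_b$. It satisfies $F=0$ and $\nabla F=\nn$ on $\partial D$, and $F\le0$ outside $D$. Hence in (\ref{eq2.4}) the integral with respect to $K^{x,c}$ equals $|K^{x,c}|_t$, and every term of the sum is nonnegative.

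Since $|\nabla^kF|\le C\varepsilon^{1-k}$ for $k=0,1,2$, and $F$ vanishes where $\delta>\varepsilon$, we have $|\II F|\le C\varepsilon(\varepsilon+\delta)^{-\alpha}$ on $\bar D$. By (\ref{eq3.8}) and $\beta_*<\alpha$,
\[
E|K^{x,c}|_t\le C\varepsilon+C\varepsilon E\int_0^t(\varepsilon+\delta(X^x_s))^{-\alpha}\,ds\le C(1+t)\varepsilon^{1-\alpha+\beta_*}.
\]
As $\beta_*>\alpha-1$, the right-hand side tends to zero with $\varepsilon$.
\end{proof}

\begin{theorem}\label{th4.4}
The function {\rm(\ref{eq4.1})} has the form {\rm(\ref{eq1.6})}, where $M_\lambda$ is a positive kernel independent of $f,g$. It satisfies {\rm(\ref{eq1.8})} for all $x\in\bar D$ and all $z$ with $0<\dist(z,D)\le1$.
\end{theorem}

\begin{proof}
Outside $\bar D$ we use the coordinates $z=\eta-s\nn(\eta)$, with $\eta\in\partial D$ and $s>0$. Their Jacobian satisfies $1\le{\mathcal J}(\eta,s)\le C(1+s)^{d-1}$. Set $\hat g(z)=\int_0^sg(\eta-v\nn(\eta))\,dv$ outside $\bar D$, and $\hat g=0$ on $\bar D$. By Proposition \ref{prop4.3} and the compensation formula, the terms of (\ref{eq4.1}) containing $g$ add up to
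\[
E\sum_{t>0}e^{-\lambda t}\hat g(X^x_{t-}+\Delta N_t)=\int_DG_\lambda(x,y)\int_{D^c}\hat g(z)j(z-y)\,dz\,dy .
\]
By Fubini's theorem we get (\ref{eq1.6}) with
\[
M_\lambda(x,z)=\frac1{{\mathcal J}(\eta,s)}\int_DG_\lambda(x,y)\int_s^\infty j(\eta-v\nn(\eta)-y){\mathcal J}(\eta,v)\,dv\,dy .
\]

Let $s\le1$. By convexity, $|\eta-v\nn(\eta)-y|\asymp v+|y-\eta|$ for $y\in\bar D$. Hence the inner integral is comparable to $(s+|y-\eta|)^{-q}$, and
\begin{equation}\label{eq4.2}
M_\lambda(x,z)\asymp s^{-q}\int_0^\infty e^{-\lambda t}P_t\psi_{\eta,s}(x)\,dt .
\end{equation}
Put $R=s+|x-\eta|\asymp|x-z|$ and $m=m(\eta)$. If $s^\alpha\ge t_0$, both sides of (\ref{eq1.8}) are comparable to $1$. So let $s^\alpha<t_0$.

By Lemma \ref{lem2.4}, the times $t\le s^\alpha$ contribute to the integral at most $Cs^\alpha(s/R)^q\le Cs^mR^{\alpha-m}$. For $t=\rho^\alpha\ge s^\alpha$, Theorem \ref{th3.2} and the Markov property give
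\[
P_t\psi_{\eta,s}(x)\asymp\frac{s^m\rho^{q-m}}{(\rho+R)^q}\quad\mbox{if }t\le t_0,\qquad
P_t\psi_{\eta,s}(x)\asymp s^m\quad\mbox{if }t\ge t_0 .
\]
By (\ref{eq2.3}), the integral in (\ref{eq4.2}) is therefore at most $Cs^mR^{\alpha-m}$. The times $t\in[R^\alpha,2R^\alpha]$ give a matching lower bound. Thus
\[
M_\lambda(x,z)\asymp s^{m-q}R^{\alpha-m}=R^{1-d}(R/s)^{\alpha-\beta(\eta)},
\]
which is (\ref{eq1.8}).
\end{proof}

\end{document}
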